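\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\title{The largest girth of a Hamiltonian weakly pancyclic graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{CLAIM}[THM]{Claim}
\newtheorem*{REM}{Remark}

\theoremstyle{definition}
\newtheorem{DFN}[THM]{Definition}

\begin{document}
\maketitle

\begin{abstract}
A graph is weakly pancyclic if its cycle lengths form an interval. A question going back to Erd\H{o}s asks how large the girth of a Hamiltonian weakly pancyclic graph on $n$ vertices, other than the $n$-cycle, can be. In 1997, Bollob\'as and Thomason showed that the order of the answer lies between $\sqrt{n/\log n}$ and $\sqrt{n}$. We prove that neither bound is tight, and that the answer is
$\Theta\big(\sqrt{n\log\log n/\log n}\big)$.
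More generally, for all $4\le k\le n-\sqrt n$, the largest girth of an $n$-vertex graph with cycles of lengths $n,n-1,\ldots,n-k$ is $\Theta\big(\sqrt{n\log\log k/\log k}\big)$. The construction applies the Sauer--Shelah lemma to perfect matchings in a cubic graph of large girth.
\end{abstract}

\section{Introduction}
\label{section_introduction}

Many results in extremal graph theory show that a long cycle, together with a mild additional assumption, forces cycles of many other lengths. Bondy \cite{Bondy} proved that a Hamiltonian graph with $n$ vertices and more than $n^2/4$ edges has cycles of all lengths from $3$ to $n$. For Hamiltonian graphs of minimum degree at least three, Buci\'c, Gishboliner, and Sudakov \cite{BuGiSu} found $n^{1-o(1)}$ different cycle lengths. This was recently improved to $\Omega(n)$ by Chen, Hao, and Shan \cite{ChHaSh} and by Li, Yu, and Zhou \cite{LiYuZh}.

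A graph is {\em weakly pancyclic} if it has a cycle of every length between its girth (the length of a shortest cycle) and its circumference (the length of a longest cycle). This notion is due to Brandt \cite{Brandt}. Bollob\'as and Thomason \cite{BoTh2} proved that every non-bipartite graph with $n$ vertices and at least $\lfloor n^2/4\rfloor-n+59$ edges is weakly pancyclic. Such dense graphs have very short cycles, and one may wonder whether a Hamiltonian weakly pancyclic graph must always have one.

The $n$-cycle is a trivial exception, so let $g(n)$ be the largest girth of a Hamiltonian weakly pancyclic graph on $n$ vertices which is not a cycle. In answer to a question of Erd\H{o}s, Bollob\'as and Thomason \cite{BoTh1} proved the following bounds.

\begin{THM}
\label{thm_BT}
We have $g(n)=\Omega\big(\sqrt{n/\log n}\big)$. On the other hand, every $n$-vertex graph with cycles of lengths $n$ and $n-1$ has girth at most $2\sqrt n-1$, and hence $g(n)\le 2\sqrt n-1$.
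\end{THM}

To our knowledge, neither bound has been improved since. In this paper we improve both and determine the order of magnitude of $g(n)$.

\begin{THM}
\label{thm_main}
$\displaystyle g(n)=\Theta\left(\sqrt{\frac{n\log\log n}{\log n}}\right)$.
\end{THM}

The upper bound in Theorem \ref{thm_BT} uses only the two largest cycle lengths. Our proof also shows how the girth decreases as more lengths are required. Let $g(n,k)$ be the largest girth of an $n$-vertex graph which has cycles of all the lengths $n,n-1,\ldots,n-k$.

\begin{THM}
\label{thm_top}
There are absolute constants $c,C>0$ such that for all sufficiently large $n$ and all $4\le k\le n-\sqrt n$,
\[
c\sqrt{\frac{n\log\log k}{\log k}}\le g(n,k)\le C\sqrt{\frac{n\log\log k}{\log k}}.
\]
\end{THM}

\begin{REM}
In particular, girth of order $\sqrt n$ is possible if and only if $k$ is bounded. The proof of the upper bound needs many nearly spanning cycles, but it does not need their lengths to be different. It therefore also applies to graphs with many Hamilton cycles; see Section \ref{section_concluding}.
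\end{REM}

The double logarithm arises as follows. Suppose that a graph of girth $g$ has $2^t$ nearly spanning cycles. The edges on which they differ from a fixed Hamilton cycle form a subgraph with at least $t$ linearly independent cycles. If these $t$ cycles were disjoint, the subgraph would have at least $gt$ edges. By overlapping as they do in a cubic graph of large girth, they can save a factor of order $\log t$, and no more. Each edge of this subgraph accounts, on average, for $\Omega(g)$ vertices of the whole graph. The smallest possible number of vertices is therefore of order $g^2t/\log t$.

All logarithms are to base $2$ unless another base is shown. The number $n$ is always taken to be sufficiently large, and the numerical constants are chosen for convenience. \\

\noindent\textbf{Notation.} Graphs are simple, while multigraphs may have loops and parallel edges. We write $V(G)$ and $E(G)$ for the vertex set and the edge set of $G$, and $e(G)=|E(G)|$. The length of a path or a cycle is its number of edges. The {\em cycle space} of $G$ consists of the edge sets in which every vertex has even degree; it is a vector space over $\mathbb F_2$ under the symmetric difference $\triangle$. Its dimension is the {\em cycle rank} of $G$. The cycle rank equals the least number of edges whose deletion leaves a forest, which for connected $G$ is $e(G)-|V(G)|+1$. Finally, $[t]=\{1,\ldots,t\}$.

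\section{Preliminaries}
\label{section_preliminaries}

Our construction uses three classical theorems. The first, due to Erd\H{o}s and Sachs \cite{ErSa}, provides small cubic graphs of large girth.

\begin{THM}
\label{thm_ES}
For every integer $\gamma\ge3$, there is a cubic graph of girth at least $\gamma$ with at most $2^{\gamma+1}$ vertices.
\end{THM}

The second was proved by Voorhoeve \cite{Voorhoeve}.

\begin{THM}
\label{thm_Voorhoeve}
Every cubic bipartite graph with $N$ vertices in each part has at least $(4/3)^N$ perfect matchings.
\end{THM}

The third is the following standard form of the lemma of Sauer \cite{Sauer} and Shelah \cite{Shelah}.

\begin{THM}
\label{thm_SS}
Let $1\le t\le m$, and let $\mathcal F$ be a family of more than $(em/t)^t$ subsets of an $m$-element set. Then there is a $t$-element set $S$ such that every subset of $S$ has the form $S\cap Q$ with $Q\in\mathcal F$.
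\end{THM}

For the upper bound, we need to know that a graph of large cycle rank has a short cycle. Estimates of this kind go back to Erd\H{o}s and P\'osa \cite{ErPo}, and the next one is known with better constants \cite{BoSz,BoTh1}. We include a proof of the form that we use.

\begin{PROP}
\label{prop_rank}
Let $t\ge2$ be an integer. Every graph with $m$ edges and cycle rank at least $t$ has a cycle of length at most $32m(\log t)/t$.
\end{PROP}
\begin{proof}
Delete edges until the cycle rank is exactly $t$, and then repeatedly delete vertices of degree at most one. Suppress the vertices of degree two, turning each component which is a cycle into one vertex with a loop. We obtain a multigraph of cycle rank $t$. Give each of its edges a weight equal to the number of original edges that it represents, so that the total weight is at most $m$.

A component with $s$ vertices is either a single loop, or has minimum degree at least three and thus cycle rank greater than $s/2$. Hence there are at most $2t$ vertices. Fewer than $t/2$ edges have weight greater than $2m/t$. Deleting them leaves a multigraph $J$ of cycle rank greater than $t/2$.

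Let $r=\lceil\log_{5/4}(2t)\rceil$, and note that $2r+1\le16\log t$. It suffices to find a cycle with at most $2r+1$ edges in $J$, where loops and pairs of parallel edges count as cycles. Suppose that there is none. Pick a vertex and let $B_j$ be the ball of radius $j$ around it. Since $|B_r|\le 2t$, there is some $j<r$ with $|B_{j+1}|\le\frac54|B_j|$. The ball $B_{j+1}$ induces a tree, so the number of edges leaving $B_j$ is $|B_{j+1}|-|B_j|\le|B_j|/4$. Delete these edges, set aside the tree on $B_j$, and repeat the argument in the rest of $J$. This turns $J$ into a forest by deleting at most $|V(J)|/4\le t/2$ edges, a contradiction.
\end{proof}

\section{Main Theorem}
\label{section_main}

We prove Theorem \ref{thm_main} in the following explicit form.

\begin{THM}
\label{thm_explicit}
For all sufficiently large $n$,
\[
\frac1{60}\sqrt{\frac{n\log\log n}{\log n}}\le g(n)\le 90\sqrt{\frac{n\log\log n}{\log n}}.
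\]
\end{THM}

The first subsection gives the upper bound. The second constructs graphs of large girth in which a cycle can miss any prescribed small number of vertices. The third adds the remaining cycle lengths without creating a cycle that is too short. Theorem \ref{thm_top} is proved along the way.

\subsection{The Upper Bound}

\begin{THM}
\label{thm_upper}
The following holds for all sufficiently large $n$ and all integers $t\ge2$. Let $G$ be a Hamiltonian graph with $n$ vertices and girth $g\ge n^{2/5}$. If $G$ has at least $2^t$ cycles of length at least $n-\frac{g}{2t}$, then
\[
g^2\le 2560\,\frac{n\log t}{t}.
\]
\end{THM}
\begin{proof}
Fix a Hamilton cycle $H$. As $C$ ranges over the given cycles, the sets $E(C)\triangle E(H)$ are distinct elements of the cycle space, so they span a subspace of dimension at least $t$. Choose $C_1,\ldots,C_t$ among these cycles so that the sets $D_i=E(C_i)\triangle E(H)$ are linearly independent.

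Let $L$ be the graph formed by the edges in $D_1\cup\dots\cup D_t$ and their endpoints. Its cycle rank is at least $t$. Each $D_i$ is a union of cycles, so every component of $L$ contains a cycle and has at least $g$ vertices. Put $F=E(L)\setminus E(H)$ and $f=|F|$. We will estimate $f$ from both sides.

Suppose that a vertex $v$ is incident to an edge of $D_i$. Then either $C_i$ misses $v$, or one of the two edges of $C_i$ at $v$ belongs to $F$. Consequently,
\[
|V(L)|\le 2f+t\cdot\frac{g}{2t}\le 2f+\frac{|V(L)|}{2}.
\]
At most $|V(L)|$ edges of $H$ have both ends in $V(L)$, and so
\begin{equation}
\label{eq_L}
|V(L)|\le4f\qquad\text{and}\qquad e(L)\le5f.
\end{equation}
Applying Proposition \ref{prop_rank} to $L$ gives
\begin{equation}
\label{eq_flower}
g\le 160\,\frac{f\log t}{t}.
\end{equation}

\begin{CLAIM}
\label{claim_f}
$f\le16n/g$.
\end{CLAIM}
\begin{proof}[Proof of Claim \ref{claim_f}]
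We start with a weaker bound. The graph $H\cup F$ has $n+f$ edges and cycle rank $f+1$, where $2\le f+1\le n^2$. By Proposition \ref{prop_rank}, $g\le64(n/f+1)\log n$. Since $g\ge n^{2/5}$ and $n$ is large, it follows that $f\le128n^{3/5}\log n$. In particular,
\begin{equation}
\label{eq_crude}
f\le n\qquad\text{and}\qquad f\le 2^{-12}g^2.
\end{equation}

Let $r=\lfloor g/8\rfloor$. Take a maximal set $X\subset V(L)$ whose vertices are at pairwise distance greater than $r$ in $L$, and put $p=|X|$. The balls of radius $\lfloor r/2\rfloor$ in $L$ around the vertices of $X$ are disjoint. As every component of $L$ has at least $g$ vertices, each ball has at least $\lfloor r/2\rfloor+1>g/16$ vertices. By \eqref{eq_L} we get $p\le64f/g$, and then \eqref{eq_crude} gives $p^2\le f$.

By the maximality of $X$, every vertex of $L$ is within distance $r$ of $X$. Breadth-first search from $X$ therefore produces a spanning forest $T$ of $L$ consisting of $p$ trees, each of diameter at most $2r$.

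The vertices of $L$ cut $H$ into $|V(L)|$ paths. Call these paths, as well as the edges of $F$, {\em threads}. The threads are edge-disjoint and internally vertex-disjoint, and each meets $V(L)$ exactly in its two ends. Every edge of $T$ is a thread, so the number of threads which are not edges of $T$ is
\[
\big(|V(L)|+f\big)-\big(|V(L)|-p\big)=f+p.
\]
Their total length is at most $n+f\le2n$, so fewer than $f/2$ of them are longer than $4n/f$. Thus more than $f/2>\binom p2$ threads outside $T$ have length at most $4n/f$.

Either one of these threads has both ends in the same tree of $T$, or two of them join the same pair of trees. Connecting their ends inside the trees, we obtain in both cases a cycle of length at most
\[
2\cdot\frac{4n}{f}+2\cdot2r\le\frac{8n}{f}+\frac g2.
\]
This length is at least $g$, which proves the claim.
\end{proof}

Substituting Claim \ref{claim_f} into \eqref{eq_flower} completes the proof of the theorem.
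\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm_top} and \ref{thm_explicit}]
Let $G$ be an $n$-vertex graph of girth $g$ with cycles of lengths $n,\ldots,n-k$, where $k\ge4$. Both of the claimed upper bounds exceed $n^{2/5}$, so we may assume that $g\ge n^{2/5}$. Let
\[
t=\left\lfloor\min\left\{\log k,\tfrac13\log n\right\}\right\rfloor\ge2.
\]
Then $2^t\le k$ and $2^t\le n^{1/3}\le g/(2t)$, so Theorem \ref{thm_upper} gives $g^2\le2560n(\log t)/t$. Since $\frac16\log k\le t\le\log k$, the upper bound in Theorem \ref{thm_top} follows.

Now let $G$ be Hamiltonian and weakly pancyclic, but not a cycle. Its Hamilton cycle has a chord, so $g\le n/2+1$, and the above applies with $k=\lfloor n/3\rfloor$. In this case $t=\lfloor\frac13\log n\rfloor$, and
\[
g^2\le(7680+o(1))\frac{n\log\log n}{\log n}.
\]
As $7680<90^2$, this is the upper bound in Theorem \ref{thm_explicit}.
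\end{proof}

\subsection{Nearly Spanning Cycles}

The next theorem shows that the relation between $n$, $g$, and $t$ in Theorem \ref{thm_upper} is of the right order.

\begin{THM}
\label{thm_fine}
Let $t\ge2$, $g\ge\max\{3,\log t\}$, and $m$ be integers with
\[
m\ge 1000\,\frac{g^2t}{\log t}+2^t.
\]
Then there is a graph with $m$ vertices and girth at least $g$, and an edge of this graph which lies on a cycle of length $m-j$ for every $0\le j<2^t$.
\end{THM}

As in the usual construction of sparse pancyclic graphs, which goes back to Bondy \cite{Bondy}, we represent $j$ in binary. We thus look for $t$ edges that a Hamilton cycle can use or avoid independently, and put $1,2,4,\ldots,2^{t-1}$ new vertices on them. Building a separate configuration for each of these edges would cost $\Omega(g^2t)$ vertices, so we obtain all of them at once by counting. It is convenient to work with an auxiliary object in which certain edges stand for long paths.

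\begin{DFN}
A {\em frame} is a multigraph whose edges are divided into {\em light} and {\em heavy} edges, so that the heavy edges form a perfect matching and the light edges form a simple graph, called the {\em light graph}. A {\em tour} is a Hamilton cycle of the frame which contains all the heavy edges. Light edges $e_1,\ldots,e_t$ are {\em free} if for every $I\subset[t]$ there is a tour which contains $e_i$ precisely when $i\in I$.
\end{DFN}

\begin{LEMMA}
\label{lemma_frame}
For every integer $t\ge2$, there is a frame with at most $112t$ vertices and with $t$ free edges, whose light graph is cubic and has girth at least $\log t$.
\end{LEMMA}
\begin{proof}
Theorem \ref{thm_ES}, with $\gamma=\lfloor\log t\rfloor+3$, gives a cubic graph of girth at least $\log t$ on at most $16t$ vertices. Its bipartite double cover is cubic, has girth at least $\log t$, and has at most $16t$ vertices in each part. Taking disjoint copies of the cover, we obtain a cubic bipartite graph $B$ of girth at least $\log t$ with $N$ vertices in each part, where
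\[
40t\le N\le56t.
\]
This will be the light graph.

Choose a bijection between the two parts uniformly at random, and let $M$ be the corresponding perfect matching of new, heavy edges. Fix a perfect matching $Q$ of $B$. Following an edge of $Q$ and then an edge of $M$ defines a uniformly random permutation of one part. The union $Q\cup M$ is a Hamilton cycle exactly when this permutation is a single cycle, which has probability $1/N$. By Theorem \ref{thm_Voorhoeve} and linearity of expectation, we can fix $M$ so that the family $\mathcal F$ of perfect matchings $Q$ of $B$ for which $Q\cup M$ is a Hamilton cycle satisfies
\[
|\mathcal F|\ge\frac{(4/3)^N}{N}\ge\left(\frac{(4/3)^{40}}{56}\right)^t>1700^t>(168e)^t\ge\left(\frac{3eN}{t}\right)^t.
\]
Since $B$ has $3N$ edges, Theorem \ref{thm_SS} provides $t$ edges of $B$ on which the members of $\mathcal F$ induce every possible subset. These edges are free in the frame $B\cup M$.
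\end{proof}

We next increase the girth of the light graph. Simply subdividing its edges does not work, because a cycle that avoids an edge would then miss all the new vertices on it. The following operation lets another part of the tour collect those vertices. It resembles the gadgets that link two edges in NP-completeness proofs for Hamiltonicity (see, e.g., \cite{GaJoTa}).

\begin{LEMMA}
\label{lemma_stretch}
Let $\Gamma$ be a frame with $t$ free edges, and let $xy$ be any light edge of $\Gamma$. Then there is a frame $\Gamma'$ with $t$ free edges whose light graph is obtained from that of $\Gamma$ by subdividing $xy$ with four new vertices.
\end{LEMMA}
\begin{proof}
Choose any heavy edge $uv$; it may share endpoints with $xy$. To form $\Gamma'$, delete these two edges, add new vertices $p_1,p_2,p_3,p_4$, and add
\[
\text{the light path }\ x\,p_1p_2p_3p_4\,y\qquad\text{and the heavy edges }\ up_2,\ \ p_1p_4,\ \ p_3v.
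\]
The heavy edges again form a perfect matching, and the light graph is as required.

Consider a tour of $\Gamma$. It contains the heavy edge $uv$. If it also contains the light edge $xy$, replace
\[
xy\ \text{ by }\ x\,p_1p_4\,y\qquad\text{and}\qquad uv\ \text{ by }\ u\,p_2p_3\,v.
\]
If it does not, replace
\[
uv\ \text{ by }\ u\,p_2p_1p_4p_3\,v.
\]
In both cases, edges of a cycle are replaced by paths through new vertices, and all four new vertices and all three new heavy edges are used. The result is therefore a tour of $\Gamma'$. It contains $xp_1$ if and only if the old tour contains $xy$, and it agrees with the old tour on every other light edge of $\Gamma$. Hence the free edges of $\Gamma$, with $xp_1$ in place of $xy$ if necessary, are free in $\Gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_fine}]
Take the frame from Lemma \ref{lemma_frame}, which has at most $168t$ light edges, and let $h=\lceil g/(4\log t)\rceil$. By applying Lemma \ref{lemma_stretch} $h$ times for each of these edges, we turn each of them into a light path of length $4h+1$. The resulting frame $\Gamma$ has free edges $e_1,\ldots,e_t$, and its light graph has girth at least $(4h+1)\log t\ge g$. Since $g\ge\log t$, its number of vertices $\nu$ satisfies
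\[
\nu\le112t+4h\cdot168t\le784t+168\,\frac{gt}{\log t}\le1000\,\frac{gt}{\log t}.
\]

Replace every heavy edge by a path of length $g$, and subdivide each $e_i$ with $2^{i-1}$ new vertices. This gives a simple graph whose number of vertices is
\[
\nu+\frac\nu2(g-1)+2^t-1\le\nu g+2^t\le m.
\]
Lengthen the path replacing one heavy edge until there are exactly $m$ vertices. Call the resulting graph $A$, and let $xy$ be an edge of that path.

A cycle of $A$ either contains an entire path replacing a heavy edge, or lies in a subdivision of the light graph of $\Gamma$. In both cases its length is at least $g$.

Given $0\le j<2^t$, write $j=\sum_{i\in J}2^{i-1}$ with $J\subset[t]$. Choose a tour of $\Gamma$ which avoids $e_i$ precisely when $i\in J$. It contains all the vertices and all the heavy edges of $\Gamma$. The corresponding cycle of $A$ thus passes through $xy$, and misses only the vertices placed on the edges $e_i$ with $i\in J$. Its length is $m-j$.
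\end{proof}

\subsection{The Remaining Lengths}

\begin{THM}
\label{thm_lower}
For all sufficiently large $n$, there is a Hamiltonian weakly pancyclic graph with $n$ vertices and girth
\[
\left(\frac1{50}+o(1)\right)\sqrt{\frac{n\log\log n}{\log n}}.
\]
\end{THM}

All lengths not supplied by Theorem \ref{thm_fine} will come from a chain of cycles of consecutive lengths. We use the following elementary fact about subset sums.

\begin{LEMMA}
\label{lemma_sums}
Let $a\ge2$ and $b\ge2a$ be integers, and let $\sigma=a+(a+1)+\dots+b$. Every integer in $[a,\sigma-a]$ is the sum of a subset of $\{a,\ldots,b\}$.
\end{LEMMA}
\begin{proof}
Put $q=b-a+1$, and let $s_i$ be the sum of the $i$ smallest elements of $\{a,\ldots,b\}$. An $i$-element subset which does not consist of the $i$ largest elements can have its sum increased by one, by replacing some element with its successor. Hence the sums of the $i$-element subsets fill the interval $[s_i,s_i+i(q-i)]$. For $1\le i\le q-2$ we have $i(q-i-1)\ge q-2\ge a-1$, and so
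\[
s_{i+1}=s_i+a+i\le s_i+i(q-i)+1.
\]
Thus the intervals for $i=1,\ldots,q-1$ leave no gaps. The first begins at $a$ and the last ends at $\sigma-a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lower}]
Let
\[
t=\left\lceil\tfrac12\log n\right\rceil\qquad\text{and}\qquad g=\left\lfloor\sqrt{\frac{n\log t}{5000\,t}}\right\rfloor=\left(\frac1{50}+o(1)\right)\sqrt{\frac{n\log\log n}{\log n}}.
\]
Put $a=g-2$, $b=\lfloor\sqrt{3n/2}\rfloor$, $q=b-a+1$, and $\sigma=a+\dots+b$. Since $g=o(\sqrt n)$, we have $b\ge2a$, $q\ge g$, and $\sigma=(\frac34+o(1))n$. Moreover,
\[
m:=n-\sigma-q+1=\left(\frac14+o(1)\right)n\ge\frac n5+2\sqrt n\ge1000\,\frac{g^2t}{\log t}+2^t.
\]
Let $A$ and $xy$ be the $m$-vertex graph and its edge given by Theorem \ref{thm_fine}.

Add to $A$ a path $v_0v_1\ldots v_q$ with $v_0=x$, $v_q=y$, and new internal vertices. For each $i\in[q]$, add a second path from $v_{i-1}$ to $v_i$, with $a+i-1$ new internal vertices. Let $R$ be the union of all the added paths, and let $G=A\cup R$. Then $G$ has $m+q-1+\sigma=n$ vertices.

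The cycles of $R$ have lengths $a+2=g,\ g+1,\ldots,b+2$. The paths from $x$ to $y$ in $R$ have exactly the lengths $q+s$, where $s$ is the sum of a subset of $\{a,\ldots,b\}$. By Lemma \ref{lemma_sums}, $s$ can be any integer in $[a,\sigma-a]$, and it can also be $\sigma$.

Since $A$ and $R$ share only the vertices $x$ and $y$, a cycle of $G$ which lies in neither of them contains a path from $x$ to $y$ in $R$. Its length is then greater than $q\ge g$. Hence the girth of $G$ is exactly $g$. We now list cycles of all lengths from $g$ to $n$.
\begin{itemize}
\item[(i)] The cycles of $R$ give the lengths in $[g,b+2]$.
\item[(ii)] The edge $xy$ together with a path in $R$ gives the lengths $q+1+s$ for $a\le s\le\sigma-a$. As $q+1+a=b+2$ and $q\ge a$, these include all the lengths in $[b+2,\sigma]$.
\item[(iii)] Take a Hamilton cycle of $A$ through $xy$, and replace $xy$ by a path in $R$. This gives the lengths $m-1+q+s=n-\sigma+s$ for $a\le s\le\sigma-a$, that is, the lengths in $[n-\sigma+a,n-a]$.
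\item[(iv)] Take a cycle of length $m-j$ through $xy$ in $A$, and replace $xy$ by the path of length $q+\sigma$ in $R$. This gives the length $n-j$ for every $0\le j<2^t$. As $2^t\ge\sqrt n>a$, these include all the lengths in $[n-a,n]$.
\end{itemize}
Finally, $n-\sigma+a\le\sigma$, so the four intervals cover $[g,n]$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm_top} and \ref{thm_explicit}]
The graph in Theorem \ref{thm_lower} is not a cycle, so it gives the lower bound in Theorem \ref{thm_explicit}. Its girth is less than $\sqrt n$, so it also gives the lower bound in Theorem \ref{thm_top} for $n/4<k\le n-\sqrt n$.

For $4\le k\le n/4$, let $t=\lfloor\log k\rfloor+1$, so that $k<2^t\le n/2$ and $\log k\le t\le2\log k$. Apply Theorem \ref{thm_fine} with
\[
m=n\qquad\text{and}\qquad g=\left\lfloor\sqrt{\frac{n\log t}{2000\,t}}\right\rfloor.
\]
Its hypotheses hold for large $n$, since $t\le\log n$. We obtain an $n$-vertex graph with cycles of lengths $n,\ldots,n-k$ and girth at least $g=\Omega\big(\sqrt{n\log\log k/\log k}\big)$.
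\end{proof}

\section{Concluding Remarks}
\label{section_concluding}

\subsection{Many Hamilton Cycles}

The same arguments show that for $2\le t\le n^{1/5}$, the largest girth of an $n$-vertex graph with at least $2^t$ Hamilton cycles is $\Theta\big(\sqrt{n(\log t)/t}\big)$. The upper bound is immediate if the girth is less than $n^{2/5}$, and otherwise follows from Theorem \ref{thm_upper}. For the lower bound, follow the proof of Theorem \ref{thm_fine} without subdividing the free edges. The term $2^t$ in the number of vertices then disappears, and the tours, of which there are at least $2^t$, become distinct Hamilton cycles.

\subsection{The Constant Factor}

We have determined $g(n)$ only up to a constant factor, and we do not know whether the ratio of $g(n)$ to $\sqrt{n\log\log n/\log n}$ converges. Our upper bound uses a Moore-type estimate for the girth of sparse graphs, while our construction starts from a cubic graph of logarithmic girth. It therefore seems likely that an asymptotic formula for $g(n)$ would require sharp information on the largest girth of cubic graphs of a given order.

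\end{document}
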